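# Optimal stopping and Dynkin games under nondominated expectations, without continuity in the path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve optimal stopping problems under the $G$-expectation, and under general time-consistent sublinear expectations, for payoffs that are merely Borel in the path. Under semicontinuity in time, the first contact time is optimal for both $\sup_\tau\hat{\mathbb E}[X_\tau]$ and $\inf_\sigma\hat{\mathbb E}[X_\sigma]$. More generally, the robust Dynkin game has a value and a saddle point. Time may be discrete or continuous, the horizon may be infinite, and the underlying process may jump.

## 1. Introduction

Let $\hat{\mathbb E}=\sup_{P\in\mathcal P}E^P$, where $\mathcal P$ need not be dominated. We consider three problems:

- **(I)** $\sup_\tau\hat{\mathbb E}[X_\tau]$;
- **(II)** $\inf_\sigma\hat{\mathbb E}[X_\sigma]$;
- **(III)** the game with payoff $\hat{\mathbb E}[L_\tau1_{\tau\le\sigma}+U_\sigma1_{\sigma<\tau}]$, where $\tau$ maximizes and $\sigma$ minimizes.

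### Previously known results

Li [13] studies (I) under the $G$-expectation for quasi-continuous payoffs. In discrete time he finds an optimal $G$-stopping time. On an infinite horizon this requires a lower bound on $X$, a moment of order $\beta>1$, and the tail condition $\sup_PP(\tau^*>N)\to0$ on the contact time $\tau^*$. In continuous time he identifies the value at dyadic times and, on a finite horizon, relates it to a reflected $G$-BSDE.

The strongest continuous-time results known to me are the following. All have a finite horizon.

- Ekren, Touzi and Zhang [9] prove that the contact time is optimal in (I). They assume that $\mathcal P$ is weakly compact and that $X$ is bounded and uniformly continuous in the path $\omega$. They also allow certain random maturities, which Bayraktar and Yao [3] generalize.
- Nutz and Zhang [16] obtain the minimax equality and an optimal time in (II) for bounded $X$. Bayraktar and Yao [2] allow unbounded $X$. Both require uniform continuity in $\omega$, and a continuity condition on the conditional problems.
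- Bayraktar and Yao [4] solve (III) for uniformly continuous $L$ and $U$.
- Rodrigues [18] aggregates the Snell envelopes in (I) for càdlàg payoffs with no regularity in $\omega$. His theorem does not provide optimal stopping times. He asks about non-càdlàg payoffs and unbounded horizons.

For controlled path-dependent SDEs see also Perninge [17], and for (II) in discrete time see Maitra and Sudderth [14].

### What is new

Theorem 1 removes continuity in $\omega$ from all three problems, both for the payoffs and for the conditional sets of measures. It also allows an infinite horizon, jumps, and unbounded non-càdlàg payoffs. Weak compactness is replaced by a weaker countable pasting property, which is needed only for the maximizer.

Theorem 3 returns to Li's setting. It removes his tail condition, lower bound and higher moment, and it gives an optimal $G$-stopping time in continuous time as well.

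I do not assert that an optimal measure exists, since this can fail for Borel payoffs. I assume exact pasting, as in [9, 15, 16, 18], whereas [2, 3, 4] use an approximate form suited to continuous payoffs. I also use a right-continuous filtration, and Section 8 shows that this is necessary.

### Ideas taken from earlier work

The proof uses analytic selection as in [15], right limits of value functions as in [18], and a countable dense family of stopping times as in [2]. It also uses randomized stopping [1] and the classical martingale method [10, 12]. The compactness argument of [9] is replaced by infinitely many pastings of nearly optimal measures, in the spirit of gambling theory [8].

## 2. Setting and results

Let $\Omega$ be a Polish space. Let $\pi_t:\Omega\to\Omega$, $t\in[0,1]$, be Borel maps with $\pi_s\circ\pi_t=\pi_{s\wedge t}$ and $\pi_1=\mathrm{id}$. The main examples are spaces of continuous or càdlàg paths, with $\pi_t\omega=\omega_{\cdot\wedge t}$. Any horizon $T\in(0,\infty]$ is covered by relabelling $[0,T]$ as $[0,1]$.

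Put $\mathcal F_t=\sigma(\pi_t)$, and let $\mathcal F_t^*$ be its universal completion. Set $\mathcal H_t=\bigcap_{s>t}\mathcal F^*_s$ for $t<1$, and $\mathcal H_1=\mathcal F_1^*$. "Progressive" refers to $(\mathcal H_t)$. Let $\mathcal T$ be the set of $[0,1]$-valued $(\mathcal H_t)$-stopping times, and let $\mathcal T_\theta=\{\tau\in\mathcal T:\tau\ge\theta\}$.

We use three standard facts [6].

- If $A\in\mathcal H_\theta$, then $A\cap\{\theta<t\}\in\mathcal F_t^*$.
- The début of a progressive set, capped at $1$, lies in $\mathcal T$.
- Every set in $\mathcal F_t^*$ is a union of fibres of $\pi_t$.

### The measures

Let $\mathcal P$ be a nonempty set of probability measures on $\Omega$. Write
$$\mathcal P(\theta,P)=\{Q\in\mathcal P:Q=P\text{ on }\mathcal H_\theta\}.$$
"Quasi-surely" (q.s.) means $P$-a.s. for all $P\in\mathcal P$. Let $D$ be the set of dyadic rationals in $(0,1)$. We always assume the usual dynamic programming conditions, at deterministic times only.

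**(S)** For $q\in D$ and $x\in\Omega$ there is a possibly empty set $\mathcal P_q(x)$ of probability measures carried by $\{\pi_q=x\}$. The graph of $\mathcal P_q(\cdot)$ is analytic. For every $P\in\mathcal P$:

1. The conditional law of $P$ given $\pi_q$ lies in $\mathcal P_q(\pi_q)$, $P$-a.s.
2. If $\nu$ is a Borel kernel with $\nu(\pi_q)\in\mathcal P_q(\pi_q)$ $P$-a.s., then $\int\nu(\pi_q)\,dP\in\mathcal P$.

One part of the theorem also uses countable pasting.

**(C)** Let $\theta_n\in\mathcal T$ be nondecreasing, with $\theta_n<\theta_{n+1}$ on $\{\theta_n<1\}$. Let $P_0\in\mathcal P$ and $P_{n+1}\in\mathcal P(\theta_n,P_n)$. Then some $Q\in\mathcal P$ agrees with $P_n$ on $\mathcal H_{\theta_n}$ for every $n$.

The $G$-expectation satisfies both conditions; see Section 6.

### The payoffs

Let $L\le U$ be jointly Borel, progressive, $[-\infty,\infty]$-valued processes with $L_1=U_1$. We assume the following.

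**(A1)** There is a Borel set $\Omega_0$, of full measure under every $P\in\mathcal P$, on which the paths of $L$ are right upper semicontinuous. On $\Omega_0$, either (α) all paths of $U$ are lower semicontinuous, or (β) all paths of $U$ are right-continuous.

**(A2)** Under each $P\in\mathcal P$, the families $(L_\tau^+)_{\tau\in\mathcal T}$ and $(U_\tau^-)_{\tau\in\mathcal T}$ are uniformly integrable. Moreover, $M:=\sup_\tau\hat{\mathbb E}[L_\tau^+]<\infty$.

For exact optimality we use the classical left conditions. They are required q.s. whenever $\theta_n\uparrow\theta$ in $\mathcal T$:
$$\textbf{(L)}\quad\limsup_nL_{\theta_n}\le L_\theta,\qquad\qquad\textbf{(U)}\quad\liminf_nU_{\theta_n}\ge U_\theta .$$

The two ways of settling ties give the payoffs
$$R(\tau,\sigma)=L_\tau1_{\tau\le\sigma}+U_\sigma1_{\sigma<\tau}\ \le\ R'(\tau,\sigma)=L_\tau1_{\tau<\sigma}+U_\sigma1_{\sigma\le\tau}.$$
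Expectations of the form $\infty-\infty$ may be assigned any value.

**Theorem 1.** *Assume (S), (A1) and (A2). There is a progressive process $W$, with $L\le W\le U$, such that the following holds for all $P\in\mathcal P$ and $\theta\in\mathcal T$. The variable $W_\theta$ is $P$-integrable, and $P$-a.s.*
$$W_\theta=\operatorname*{ess\,sup}_{\substack{Q\in\mathcal P(\theta,P),\ \tau\in\mathcal T_\theta\\ L_\tau\in L^1(Q)}}\ \operatorname*{ess\,inf}_{\sigma\in\mathcal T_\theta}E^Q[R(\tau,\sigma)\mid\mathcal H_\theta].\tag{1}$$
*Put $v=\hat{\mathbb E}[W_0]$ and*
$$\tau_\theta^*=\inf\{t\ge\theta:W_t=L_t\},\qquad\sigma_\theta^\varepsilon=\inf\{t\ge\theta:U_t\le W_t+\varepsilon\},\qquad\sigma_\theta^*=\sigma_\theta^0.$$

**(a) Value.** *For $\varepsilon>0$ and $\tau\in\mathcal T_\theta$,*
$$E^P[R'(\tau,\sigma_\theta^\varepsilon)\mid\mathcal H_\theta]\le W_\theta+\varepsilon.\tag{2}$$
*Moreover,*
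$$\sup_P\sup_\tau\inf_\sigma E^P[R(\tau,\sigma)]=v=\inf_\sigma\sup_\tau\sup_PE^P[R(\tau,\sigma)],$$
*and the same holds with $R'$ in place of $R$.*

**(b) The minimizer.** *Under (U), inequality (2) also holds for $\varepsilon=0$.*

**(c) Saddle point.** *Assume (U), (L) and (C). For every $\varepsilon>0$ there is $Q\in\mathcal P(\theta,P)$ with*
$$\inf_{\sigma\in\mathcal T_\theta}E^Q[R(\tau^*_\theta,\sigma)]\ge E^P[W_\theta]-\varepsilon.\tag{3}$$
*Hence (1) remains true with $\tau$ fixed at $\tau_\theta^*$, and for all $\tau,\sigma\in\mathcal T$,*
$$\hat{\mathbb E}[R'(\tau,\sigma_0^*)]\le v\le\hat{\mathbb E}[R(\tau_0^*,\sigma)].$$

Call a progressive process $Y$ a *$\mathcal P$-supermartingale* if, under every $P\in\mathcal P$, each $Y_\theta$ is integrable and $E^P[Y_\rho\mid\mathcal H_\theta]\le Y_\theta$ for $\theta\le\rho$ in $\mathcal T$.

**Corollary 2.** *Assume (S), and let $X$ be jointly Borel and progressive. The path conditions below are needed only on a set $\Omega_0$ as in (A1).*

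**(I)** *Assume also (C). Let $X$ have upper semicontinuous paths, with $\sup_\tau\hat{\mathbb E}[X_\tau^+]<\infty$. Under each $P$, let $(X_\tau^+)_\tau$ be uniformly integrable and let $X_1$ be integrable. Then there is a $\mathcal P$-supermartingale $W\ge X$ that is q.s. smallest at every stopping time. The time $\tau^*=\inf\{t:W_t=X_t\}$ satisfies*
$$\hat{\mathbb E}[X_{\tau^*}]=\sup_\tau\hat{\mathbb E}[X_\tau].$$

**(II)** *Let $X$ have lower semicontinuous paths, with $\hat{\mathbb E}[X_1^+]<\infty$. Under each $P$, let $(X_\tau^-)_\tau$ be uniformly integrable. Then the first time $\sigma^*$ at which $X$ meets its value process satisfies*
$$\hat{\mathbb E}[X_{\sigma^*}]=\inf_\sigma\hat{\mathbb E}[X_\sigma]=\sup_P\inf_\sigma E^P[X_\sigma].$$

Discrete time is included: between the permitted dates, put $X=-\infty$ in (I) and $X=+\infty$ in (II).

### Li's setting

Here we use real time and the $G$-expectation on $C_0([0,\infty);\mathbb R^d)$, with canonical process $B$. We recall three notions from [13].

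- $L^1_G(\Omega_t)$ and $S_G^1(0,N)$ are the completions of the bounded Lipschitz cylinder variables and processes. The norms are $\hat{\mathbb E}|\xi|$ and $\hat{\mathbb E}\sup_{t\le N}|X_t|$, respectively.
- A *$G$-stopping time* is a time $\tau$ such that each $1_{\tau\le t}$ is a q.s. decreasing limit of elements of $L_G^1(\Omega_t)$. We allow the value $\infty$.
- The extended conditional expectation $\hat{\mathbb E}_t[\xi]$ is, under each $P$, the essential supremum of $E^Q[\xi\mid\mathcal F_t]$ over all $Q\in\mathcal P$ that agree with $P$ on $\mathcal F_t$.

**Theorem 3.** *Let either $\mathbb T=\mathbb N_0$ and $X_n\in L_G^1(\Omega_n)$ for all $n$, or $\mathbb T=[0,\infty)$ and $X\in S_G^1(0,N)$ for all $N$. Assume $\hat{\mathbb E}[\sup_{t\in\mathbb T}|X_t|]<\infty$. Set $X_\infty=\limsup_{t\to\infty}X_t$, and let $W$ be the envelope from Corollary 2(I).*

*For every $t\in\mathbb T$, the time $\tau_t^*$ is q.s. equal to a $G$-stopping time. For every stopping time $\tau\ge t$ with values in $\mathbb T\cup\{\infty\}$,*
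$$W_t=\hat{\mathbb E}_t[X_{\tau_t^*}]\ge\hat{\mathbb E}_t[X_\tau]\qquad\text{q.s.}$$
*Moreover, $W_t$ is the increasing limit of the finite-horizon values. In discrete time these are given by Li's backward recursion.*

A finite horizon $N$ is the special case $X=X_{\cdot\wedge N}$.

## 3. The value at dyadic times

### 3.1 The minimizer's response

Fix $P\in\mathcal P$ and $\tau\in\mathcal T$ with $L_\tau\in L^1(P)$. For $\rho\in\mathcal T$ define
$$Z_\rho=Z_\rho^{P,\tau}=\operatorname*{ess\,inf}_{\sigma\in\mathcal T_\rho}E^P[R(\tau,\sigma)\mid\mathcal H_\rho].$$
Stopping times in $\mathcal T_\rho$ can be patched along sets in $\mathcal H_\rho$. So the family under the infimum is directed downward, and
$$E^P[1_AZ_\rho]=\inf_{\sigma\in\mathcal T_\rho}E^P[1_AR(\tau,\sigma)],\qquad A\in\mathcal H_\rho.\tag{4}$$
The definition and (4) give the following standard properties.

- $Z_\rho\le E^P[Z_{\rho'}\mid\mathcal H_\rho]$ for $\rho\le\rho'$.
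- $Z_\rho=Z_{\rho'}$ on $\{\rho=\rho'\}$.
- $Z_\rho\le R(\tau,\rho)$, and $Z_\rho=L_\tau$ on $\{\rho\ge\tau\}$.
- The family $(Z_\rho)_\rho$ is uniformly integrable, because the absolute value of (4) is at most $\sup_\sigma E^P[1_A(|L_\tau|+U_\sigma^-)]$.

### 3.2 Coding stopping times

For $q\in D$ choose a countable algebra $\mathcal A_q$ that generates $\mathcal F_q$. Let $\mathcal S$ be the countable set of stopping times
$$s(\omega)=\min\{q\in F:\omega\in A_q\},\qquad F\subset D\text{ finite},\quad A_q\in\mathcal A_q,$$
where $\min\emptyset=1$. Give $\mathcal S$ the discrete topology. For $a=(s_m)$ in the Polish space $\mathbb A=\mathcal S^{\mathbb N}$, put $\tau_a=\liminf_ms_m$.

The map $(a,\omega)\mapsto\tau_a(\omega)$ is Borel. If $\alpha:\Omega\to\mathbb A$ is Borel, then $\tau_{\alpha(\pi_q)}\vee q\in\mathcal T_q$. This follows from countable patching and the right-continuity of the filtration.

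Given $\sigma\in\mathcal T$, let $\sigma^{(m)}$ be the first multiple of $2^{-m}$ strictly after $\sigma$, capped at $1$. Fix a probability measure $P$. Approximating the sets $\{\sigma<q\}$ by sets in $\mathcal A_q$ gives $s_m\in\mathcal S$ with $P(s_m\ne\sigma^{(m)})\le2^{-m}$. Thus
$$s_m=\sigma^{(m)}\text{ for all large }m,\quad\text{and}\quad\sigma=\tau_{(s_m)},\qquad P\text{-a.s.}\tag{5}$$

### 3.3 A Borel version of the response value

For $r,s\in[0,1]$, let $\Phi(r,s)=R(r,s)$ on $\Omega_0$, and let $\Phi(r,s)=0$ elsewhere. Since $L\le U$, the map $s\mapsto\Phi(r,s)$ is lower semicontinuous in case (α). It is right-continuous in case (β). Put $\Phi^k=\Phi\vee(-k)$ and
$$\Phi^{k,n}(r,s)=\begin{cases}\min_{u\in[0,1]}\{\Phi^k(r,u)\wedge n+n|s-u|\}&\text{in case (α)},\\[2pt] \Phi^k(r,s)\wedge n&\text{in case (β)}.\end{cases}$$
These functions are bounded and right-continuous in $s$, and they increase to $\Phi^k$ as $n\to\infty$. They are jointly Borel. In case (α) this holds because a Borel set with compact sections has a Borel projection [11, Theorem 28.8].

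Hence the following function is Borel in $(P',a)$, where $P'$ ranges over all probability measures:
$$j_q(P',a)=\inf_k\sup_n\inf_{s\in\mathcal S}E^{P'}[\Phi^{k,n}(\tau_a\vee q,s\vee q)].$$
Define, with $\sup\emptyset=-\infty$,
$$V_q(\omega)=\sup\{j_q(P',a):P'\in\mathcal P_q(\pi_q\omega),\ a\in\mathbb A\}.$$
This is an upper semianalytic function of $\pi_q\omega$ [5, Proposition 7.47]. In particular, it is $\mathcal F_q^*$-measurable.

**Lemma 4.** *Let $P\in\mathcal P$, $q\in D$ and $A\in\mathcal F_q^*$. Let $\alpha:\Omega\to\mathbb A$ be Borel, and put $\tau=\tau_{\alpha(\pi_q)}\vee q$. If $\kappa$ is the conditional law of $P$ given $\pi_q$, then*
$$E^P\big[1_A\,j_q(\kappa(\pi_q),\alpha(\pi_q))\big]=\inf_k\inf_{\sigma\in\mathcal T_q}E^P[1_A\Phi^k(\tau,\sigma)].$$

*Proof.* Write $E=E^P$ and $g^{k,n}=\inf_{s\in\mathcal S}E[\Phi^{k,n}(\tau,s\vee q)\mid\mathcal F_q]$. Since $\kappa(x)$ is carried by $\{\pi_q=x\}$, the integrand on the left is a.s. $1_A\inf_k\sup_ng^{k,n}$. We have
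$$E[1_Ag^{k,n}]=\inf_{\sigma\in\mathcal T_q}E[1_A\Phi^{k,n}(\tau,\sigma)].$$
For "$\ge$", choose a nearly minimizing $s$ in an $\mathcal F_q$-measurable way. For "$\le$", use (5) and right-continuity.

Taking $s\equiv1$ shows that $-k\le g^{k,n}\le E[L_\tau^+\mid\mathcal F_q]$. So monotone convergence applies, first in $n$ and then in $k$. It remains to prove, for fixed $k$, that
$$c:=\sup_n\inf_{\sigma\in\mathcal T_q}E[1_A\Phi^{k,n}(\tau,\sigma)]\ \ge\ \inf_{\sigma\in\mathcal T_q}E[1_A\Phi^k(\tau,\sigma)],\tag{6}$$
since the reverse inequality is clear.

*Case (β).* Given $\sigma\in\mathcal T_q$, let $\sigma'=\sigma$ on $\{R(\tau,\sigma)\le n\}$ and $\sigma'=1$ elsewhere. Then $\sigma'\in\mathcal T_q$, and a.s.
$$\Phi^k(\tau,\sigma')\le\Phi^{k,n}(\tau,\sigma)+(L_\tau-n)^+.$$
Since $L_\tau^+$ is integrable, (6) follows.

*Case (α).* Choose $\sigma_n\in\mathcal T_q$ with $E[1_A\Phi^{k,n}(\tau,\sigma_n)]\le c+1/n$. The functions $1_{\sigma_n\le s}$ are bounded in $L^2(P\otimes ds)$. By Mazur's lemma there are finite convex combinations $\mu_n$ of $(\delta_{\sigma_m})_{m\ge n}$ whose distribution functions converge $P\otimes ds$-a.e.

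So $\mu_n$ converges weakly, a.s., to a random probability measure $\mu$ on $[q,1]$. Its distribution function has the adapted right-continuous version $\inf_{s'>s}\limsup_n\mu_n[0,s']$.

For $l\le n$ we have $E[1_A\int\Phi^{k,l}(\tau,s)\,\mu_n(ds)]\le c+1/n$. The integrand is bounded and continuous in $s$. Letting $n\to\infty$ and then $l\to\infty$ gives
$$c\ge E\Big[1_A\int\Phi^k(\tau,s)\,\mu(ds)\Big]=\int_0^1E[1_A\Phi^k(\tau,\sigma^u)]\,du,$$
where $\sigma^u=\inf\{s:\mu[0,s]\ge u\}\in\mathcal T_q$. This proves (6). ∎

Call a time $\rho$ *simple* if it takes finitely many values in $D\cup\{1\}$ and $\{\rho=q\}\in\mathcal F_q^*$ for each $q$. Let $\mathcal F_\rho^*$ consist of the sets $A$ with $A\cap\{\rho=q\}\in\mathcal F_q^*$ for each $q$. If $\theta\in\mathcal T$ and $\theta<\rho$ on $\{\rho<1\}$, then $\mathcal H_\theta\subset\mathcal F^*_\rho$.

**Lemma 5.** *Let $P\in\mathcal P$.*

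*(i) Let $\tau\in\mathcal T$ with $L_\tau\in L^1(P)$, and let $q\in D$ and $c\in\mathbb R$. If $A\in\mathcal F_q^*$ and $A\subset\{\tau\ge q,\ V_q\le c\}$, then $E^P[1_AZ_q^{P,\tau}]\le cP(A)$.*

*(ii) Let $\rho$ be simple, and let $\eta\in L^1(P)$ be $\mathcal F_\rho^*$-measurable. Suppose $\eta<V_\rho$ on $\{\rho<1\}$ and $\eta=L_1$ on $\{\rho=1\}$. Then there are $Q\in\mathcal P$ and $\tau\in\mathcal T_\rho$ such that $Q=P$ on $\mathcal F_\rho^*$, $L_\tau\in L^1(Q)$, and*
$$E^Q[1_CR(\tau,\sigma)]\ge E^P[1_C(U_\sigma1_{\sigma<\rho}+\eta1_{\sigma\ge\rho})]\qquad(\sigma\in\mathcal T,\ C\in\mathcal F_\rho^*).\tag{7}$$

*Proof.* (i) By (5), $\tau=\tau_a$ a.s. for some $a$. By (S), $j_q(\kappa(\pi_q),a)\le V_q$ a.s. Now apply (4) and Lemma 4 with $\alpha\equiv a$.

(ii) For each value $q<1$ of $\rho$, choose $A_q\in\mathcal F_q$ that is contained in $\{\rho=q\}$ and has the same $P$-measure. We may arrange that $\eta=h_q(\pi_q)$ on $A_q$, with $h_q$ real and Borel. The set
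$$\{(x,P',a):P'\in\mathcal P_q(x),\ j_q(P',a)>h_q(x)\}$$
is analytic, and its projection contains $\pi_q(A_q)$. By the Jankov–von Neumann theorem [5, Proposition 7.49], it has a universally measurable selector on its projection. Modifying the selector on a null set gives Borel maps $\nu_q,\alpha_q$ that select at $x=\pi_q\omega$ for $P$-a.e. $\omega\in A_q$.

Set
$$Q=P\Big(\,\cdot\,\setminus\bigcup_qA_q\Big)+\sum_q\int_{A_q}\nu_q(\pi_q)\,dP.$$
Then $Q\in\mathcal P$, by finitely many applications of (S). At step $q$ we paste $\nu_q$ on $A_q$ and the current conditional law elsewhere. This changes the measure only inside $A_q$, and the sets $A_q$ are disjoint. By construction, $Q=P$ on $\mathcal F_\rho^*$.

Let $\tau=\tau_{\alpha_q(\pi_q)}\vee q$ on $A_q$, and let $\tau=1$ elsewhere. On $A_q$, the conditional law of $Q$ given $\pi_q$ is $\nu_q(\pi_q)$. Lemma 4 under $Q$ therefore gives
$$E^Q[1_A\eta]\le E^Q[1_A\Phi^k(\tau,\sigma\vee q)]$$
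for all $k$, all $\sigma\in\mathcal T$, and all $A\in\mathcal F_q^*$ contained in $A_q$.

Taking $\sigma=1$ and $k\to\infty$ shows that $L_\tau\in L^1(Q)$. For general $\sigma$, take $A=C\cap A_q\cap\{\sigma\ge q\}$ and let $k\to\infty$. This gives (7) on $\{\sigma\ge\rho,\ \rho<1\}$. On the complement the two integrands in (7) coincide and are $\mathcal F_\rho^*$-measurable. ∎

## 4. The value process

For $t<1$, let $\overline V_t$ and $\underline V_t$ be the upper and lower limits of $V_q$ as $q\downarrow t$, with $q\in D$ and $q>t$. Both processes are progressive. The paths of $\overline V$ are right upper semicontinuous, and those of $\underline V$ are right lower semicontinuous. Define
$$W=L\vee(U\wedge\overline V),\qquad\underline W=L\vee(U\wedge\underline V),\qquad W_1=\underline W_1=L_1 .$$

**Lemma 6.** *Let $P\in\mathcal P$, $\theta\in\mathcal T$ and $Y\in\{\overline V,\underline V\}$. There are simple times $\rho_m$ with $\rho_m>\theta$ on $\{\rho_m<1\}$, such that $\rho_m\to\theta$ and $V_{\rho_m}\to Y_\theta$, $P$-a.s. on $\{\theta<1\}$.*

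*Proof.* Fix $m$. The sets
$$\{\theta<q<\theta+1/m,\ |\arctan V_q-\arctan Y_\theta|<1/m\}\in\mathcal F_q^*,\qquad q\in D,$$
cover $\{\theta<1\}$. Choose finitely many that cover it up to probability $2^{-m}$. Let $\rho_m$ be the first chosen $q$ whose event occurs, and let $\rho_m=1$ if none occurs. Apply the Borel–Cantelli lemma. ∎

**Proposition 7.** *Let $P\in\mathcal P$ and $\theta\in\mathcal T$.*

*(i) If $L_\tau\in L^1(P)$, then $Z_\theta^{P,\tau}\le\underline W_\theta$ a.s. on $\{\theta\le\tau\}$.*

*(ii) The variable $W_\theta$ is integrable, $E^P[W_\theta]\le M$, and $W_\theta=\underline W_\theta$ a.s.*

*(iii) For each $\delta>0$ there are $Q\in\mathcal P(\theta,P)$ and $\tau\in\mathcal T_\theta$ such that $L_\tau\in L^1(Q)$, $\tau>\theta$ on $\{W_\theta>L_\theta\}$, and*
$$E^Q[Z_\theta^{Q,\tau}]\ge E^P[W_\theta]-\delta.$$

*Proof.* (i) On $\{\theta=\tau\}$ we have $Z_\theta=L_\theta$. On $\{\theta<\tau\}$ we have $Z_\theta\le U_\theta$, so it suffices to show that $Z_\theta\le\underline V_\theta$ there.

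Let $c\in\mathbb R$, and let $A\in\mathcal H_\theta$ be contained in $\{\theta<\tau,\ \underline V_\theta<c\}$. Take $\rho_m$ from Lemma 6 for $\underline V$, and put
$$A_m=A\cap\{\rho_m<1,\ \rho_m\le\tau,\ V_{\rho_m}\le c\}\in\mathcal F^*_{\rho_m}.$$
Then $P(A\setminus A_m)\to0$. By Lemma 5(i) and uniform integrability,
$$E^P[1_AZ_\theta]\le E^P[1_AZ_{\rho_m}]\le cP(A_m)+E^P[1_{A\setminus A_m}Z_{\rho_m}]\longrightarrow cP(A).$$
Since $A$ and $c$ are arbitrary, (i) follows.

(ii) and (iii). By (i) with $\tau=1$, the variable $W_\theta^-$ is integrable. Let $C=\{W_\theta>L_\theta\}$. On $C$ we have $\theta<1$ and $W_\theta=U_\theta\wedge\overline V_\theta$. Fix $N\in\mathbb N$ and $\varepsilon>0$, and put $\eta=(W_\theta\wedge N)-\varepsilon$.

Take $\rho_m$ from Lemma 6 for $\overline V$, and reset it to $1$ outside $C\cap\{\rho_m<1,\ V_{\rho_m}>\eta\}$. These times are still simple, and they still converge to $\theta$ a.s. on $C$.

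Apply Lemma 5(ii) to $\rho_m$ and $\eta1_{\rho_m<1}+L_1 1_{\rho_m=1}$. We obtain $Q_m\in\mathcal P(\theta,P)$ and a stopping time. Reset this time to $\theta$ outside $C$, and call the result $\tau_m$. Then $\tau_m>\theta$ on $C$. Also $L_{\tau_m}\in L^1(Q_m)$, because $L_\theta=W_\theta$ outside $C$.

On $C$ we have $U_\theta>\eta$ a.s. Since $U$ is right lower semicontinuous, the universally measurable sets
$$C_m=C\cap\{\rho_m<1,\ U_s\ge\eta\text{ for all }s\in[\theta,\rho_m]\}$$
satisfy $P(C\setminus C_m)\to0$. By (4) and (7),
$$E^{Q_m}[Z_\theta^{Q_m,\tau_m}]\ge E^P[1_{C^c}W_\theta+1_{C_m}\eta]-\sup_\sigma E^P\big[1_{C\setminus C_m}(U_\sigma^-+|\eta|+|L_1|)\big].$$
The last term tends to zero by (A2). Hence
$$\liminf_mE^{Q_m}[Z_\theta^{Q_m,\tau_m}]\ge E^P[W_\theta\wedge N]-\varepsilon.$$
Each expectation on the left is at most $E^{Q_m}[L_{\tau_m}]\le M$. By (i), it is also at most $E^{Q_m}[\underline W_\theta]=E^P[\underline W_\theta]$. Since $N$ and $\varepsilon$ are arbitrary and $\underline W\le W$, both (ii) and (iii) follow. ∎

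Proposition 7 proves formula (1).

**Lemma 8.** *For $\theta\in\mathcal T$ and $\varepsilon\ge0$, we have q.s.*
$$U_{\sigma_\theta^\varepsilon}\le W_{\sigma_\theta^\varepsilon}+\varepsilon\qquad\text{and}\qquad W_{\tau_\theta^*}=L_{\tau_\theta^*}.$$

*Proof.* Before time $1$,
$$\{U\le W+\varepsilon\}=\{U\le(L\vee\overline V)+\varepsilon\},\qquad\{\underline W=L\}=\{U\wedge\underline V\le L\}.$$
On $\Omega_0$, semicontinuity makes both sets closed under decreasing limits in time. Both left-hand sets contain time $1$. So each contains its début after $\theta$. This proves the first claim.

Let $\underline\tau$ be the début of $\{\underline W=L\}$ after $\theta$. Then $\underline\tau\le\tau_\theta^*$. Proposition 7(ii) gives $W_{\underline\tau}=\underline W_{\underline\tau}=L_{\underline\tau}$ q.s. Hence $\tau_\theta^*=\underline\tau$ q.s., and the second claim follows. ∎

## 5. Proof of Theorem 1

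**Proposition 9.** *Let $\varepsilon>0$, or let $\varepsilon=0$ and assume (U). If $P\in\mathcal P$ and $\theta\le\rho\le\sigma_\theta^\varepsilon$ in $\mathcal T$, then $E^P[W_\rho\mid\mathcal H_\theta]\le W_\theta$.*

*Proof.* We may replace $\rho$ by $\theta$ outside any set in $\mathcal H_\theta$. So it suffices to compare expectations.

Take $(Q,\tau)$ from Proposition 7(iii) at time $\rho$, with error $\delta$. Write $Z=Z^{Q,\tau}$ and $E=E^Q$. For $\sigma\in\mathcal T_\theta$, define
$$e(\sigma)=E[R(\tau,\sigma)]-E[Z_\theta].$$
Then $\inf e=0$. We have $Z_\sigma\le R(\tau,\sigma)$ and $E[Z_\theta]\le E[Z_\sigma]$. On $\{\sigma<\rho\}$ we also have $R(\tau,\sigma)=U_\sigma$ and $Z_\sigma\le W_\sigma$. Therefore
$$e(\sigma)\ge E[1_{\sigma<\rho}(U_\sigma-W_\sigma)],\qquad\text{where }U_\sigma-W_\sigma>\varepsilon\text{ on }\{\sigma<\rho\}.\tag{8}$$

We claim that there are $\sigma_n\in\mathcal T_\theta$ with $e(\sigma_n)\to0$ and $Q(\sigma_n<\rho)\to0$. If $\varepsilon>0$, then (8) shows that any minimizing sequence works.

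Suppose $\varepsilon=0$. Choose $\sigma'_m$ with $e(\sigma'_m)\le2^{-m}$. We have
$$e(\sigma\wedge\sigma')\le e(\sigma\wedge\sigma')+e(\sigma\vee\sigma')=e(\sigma)+e(\sigma').$$
The process $R(\tau,\cdot)$ is right lower semicontinuous, and its negative parts at stopping times are uniformly integrable. Fatou's lemma therefore gives $e(\inf_{m\ge n}\sigma'_m)\le2^{1-n}$.

These infima increase to a time $\hat\sigma$. By (U) and $L\le U$, the process $R(\tau,\cdot)$ is also lower semicontinuous along increasing sequences of stopping times. So Fatou's lemma gives $e(\hat\sigma)=0$. By (8), $\hat\sigma\ge\rho$ a.s. Taking $\sigma_n=\hat\sigma$ proves the claim.

By the claim and the uniform integrability of $Z$,
$$E[Z_\rho]\le E[Z_{\sigma_n\vee\rho}]=E[Z_{\sigma_n}]+o(1)\le E[Z_\theta]+e(\sigma_n)+o(1).$$
Hence $E^P[W_\rho]-\delta\le E[Z_\theta]\le E[W_\theta]=E^P[W_\theta]$. Let $\delta\to0$. ∎

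### Parts (a) and (b)

By Lemma 8, $R'(\tau,\sigma_\theta^\varepsilon)\le W_{\tau\wedge\sigma_\theta^\varepsilon}+\varepsilon$ q.s. Proposition 9 now gives (2), including the case $\varepsilon=0$ under (U).

For either $R$ or $R'$, inequality (2) shows that the upper value is at most $v$. Proposition 7(iii) with $\theta=0$ shows that the lower value is at least $v$. ∎

### Part (c)

Write $\tau^*=\tau_\theta^*$ and $\varepsilon_n=\varepsilon2^{-n-1}$ for $n\ge0$. The idea is to follow a nearly optimal pair of a measure and a stopping time. If the pair tells us to stop before $\tau^*$, we switch to a more accurate pair instead.

*Step 1: construction.* Start with $P_0=P$ and $\tau_0=\theta$. Given $P_n$ and $\theta\le\tau_n\le\tau^*$, put
$$A_n=\{\tau_n<\tau^*\},\qquad\theta_n=\tau_n\text{ on }A_n,\qquad\theta_n=1\text{ on }A_n^c.$$
Apply Proposition 7(iii) to $P_n$ at time $\theta_n$, with error $\varepsilon_n$. This gives $P_{n+1}\in\mathcal P(\theta_n,P_n)$ and a time $\gamma\ge\theta_n$. Set $\tau_{n+1}=\gamma\wedge\tau^*$.

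On $A_n$ we have $W_{\tau_n}>L_{\tau_n}$, so $\tau_{n+1}>\tau_n$ there. Outside $A_n$ we have $\tau_{n+1}=\tau_n=\tau^*$. Thus $(\theta_n,P_n)$ satisfies the hypothesis of (C). Let $Q$ be the measure that (C) provides. Then $Q\in\mathcal P(\theta,P)$.

*Step 2: one-step estimates.* We show that, under $P_{n+1}$,
$$E[W_\rho]\ge E[W_{\tau_n}]-\varepsilon_n\qquad\text{for all }\rho\in\mathcal T\text{ with }\tau_n\le\rho\le\tau_{n+1},\tag{9}$$
$$E[L_{\tau_{n+1}}]\ge E[W_{\tau_n}]-\varepsilon_n.\tag{10}$$
Let $Z=Z^{P_{n+1},\gamma}$. Outside $A_n$ we have $Z_{\theta_n}=W_{\theta_n}=L_1$. Therefore
$$E[1_{A_n}W_{\tau_n}]-\varepsilon_n\le E[1_{A_n}Z_{\tau_n}]\le E[1_{A_n}Z_\rho].$$
Since $\rho\le\gamma$, we have $Z_\rho\le W_\rho$. Also $Z_{\tau_{n+1}}\le L_{\tau_{n+1}}$. Indeed, equality holds where $\tau_{n+1}=\gamma$, and Lemma 8 applies where $\tau_{n+1}=\tau^*$. Outside $A_n$ we have $W_\rho=W_{\tau_n}=L_{\tau_{n+1}}$. This proves (9) and (10).

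All the variables in (9) and (10) are $\mathcal H_{\theta_{n+1}}$-measurable, so both estimates hold under $Q$. From now on $E=E^Q$.

*Step 3: summation.* Put $d_n=E[W_{\tau_n}-L_{\tau_n}]\ge0$ for $n\ge1$. By (10),
$$d_{n+1}\le E[W_{\tau_{n+1}}]-E[W_{\tau_n}]+\varepsilon_n.$$
Hence $\sum_nd_n\le M-E[W_\theta]+\varepsilon$, and so $d_n\to0$.

Let $\sigma\in\mathcal T_\theta$. Apply (9) with $\rho=(\sigma\vee\tau_n)\wedge\tau_{n+1}$, for which $W_\rho-W_{\tau_n}=W_{\sigma\wedge\tau_{n+1}}-W_{\sigma\wedge\tau_n}$. Summing gives $E[W_{\sigma\wedge\tau_n}]\ge E[W_\theta]-\varepsilon$. Since $R(\tau_n,\sigma)\ge W_{\sigma\wedge\tau_n}-(W_{\tau_n}-L_{\tau_n})$, we obtain
$$E[R(\tau_n,\sigma)]\ge E[W_\theta]-\varepsilon-d_n.\tag{11}$$

*Step 4: the times $\tau_n$ increase to $\tau^*$, $Q$-a.s.* Let $\tau_\infty=\lim_n\tau_n\le\tau^*$, and put $\rho_n=\sigma^*_{\tau_n}\wedge\tau_\infty$. Then $\rho_n\uparrow\tau_\infty$. Proposition 9 gives $E[W_{\rho_n}]\le E[W_{\tau_n}]$.

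By Lemma 8, a.s. either $\rho_n=\tau_\infty$ or $W_{\rho_n}=U_{\rho_n}$. So (U) and $W\le U$ give $\liminf_nW_{\rho_n}\ge W_{\tau_\infty}$. The variables $W_{\rho_n}$ are bounded below by the uniformly integrable family $Z_{\rho_n}^{Q,1}$. Using Fatou's lemma twice, together with (L) and (A2),
$$E[W_{\tau_\infty}]\le\liminf_nE[W_{\tau_n}]=\liminf_nE[L_{\tau_n}]\le E[L_{\tau_\infty}].$$
Thus $W_{\tau_\infty}=L_{\tau_\infty}$ a.s., and so $\tau_\infty=\tau^*$ a.s.

*Step 5: passage to the limit.* By Lemma 8, $L_{\tau^*}$ is integrable. If $U_\sigma^+1_{\sigma<\tau^*}$ is not integrable, then $E[R(\tau^*,\sigma)]=+\infty$ and there is nothing to prove.

Otherwise the variables $R(\tau_n,\sigma)^+$ are uniformly integrable. By Step 4 and (L), $\limsup_nR(\tau_n,\sigma)\le R(\tau^*,\sigma)$ a.s. Fatou's lemma and (11) now give (3).

The remaining assertions of (c) follow from (3), Proposition 7(i) and part (b). ∎

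### Proof of Corollary 2

For (I), take $L=X$, and take $U=+\infty$ on $[0,1)$. Since $W$ is q.s. finite at stopping times, Lemma 8 gives $\sigma_\theta^*=1$ q.s. So $W$ is a $\mathcal P$-supermartingale by Proposition 9. Formula (1) becomes
$$W_\theta=\operatorname*{ess\,sup}_{Q\in\mathcal P(\theta,P),\ \tau\in\mathcal T_\theta}E^Q[X_\tau\mid\mathcal H_\theta],\tag{12}$$
which implies minimality. Optimality follows from Theorem 1(c) with $\sigma=1$.

For (II), take $U=X$, and take $L=-\infty$ on $[0,1)$. Then $L_\tau$ is integrable only if $\tau=1$ a.s., and $R(1,\sigma)=X_\sigma$. Proposition 7(iii) and Theorem 1(b) give
$$\hat{\mathbb E}[X_{\sigma^*}]\le v\le\sup_P\inf_\sigma E^P[X_\sigma].$$
The reverse inequalities are trivial. ∎

## 6. Sets of measures that satisfy the assumptions

After concatenating with the past, (S) is a special case of the conditions of Nutz and van Handel [15], which are also assumed in [16].

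For a nonempty bounded Borel set $\Theta$ of nonnegative definite matrices, let $\mathcal P_\Theta$ be the set of continuous martingale laws for which $\langle B\rangle$ is absolutely continuous with density in $\Theta$. This set satisfies (S) by [15, Theorem 4.3]. If $\Theta$ is compact and convex, then $\mathcal P_\Theta$ is weakly compact and represents the $G$-expectation [7, 16].

**Proposition 10.** *Every weakly compact set $\mathcal P$ on a space of continuous or càdlàg paths satisfies (C). So does every $\mathcal P_\Theta$, whether or not it is closed.*

*Proof.* Let $\mathcal P$ be weakly compact, and let $Q$ be a weak limit point of $(P_k)$. The set $I$ of times $t\in(0,1]$ for which $\pi_t$ is $Q$-a.s. continuous is dense and contains $1$.

Fix $n$. For $k>n$, $t\in I$ and bounded continuous $f\ge0$,
$$E^{P_k}[f(\pi_t)]\ge E^{P_{n+1}}[f(\pi_t)1_{\theta_{n+1}\ge t}],$$
because $P_k=P_{n+1}$ on $\mathcal H_{\theta_{n+1}}$. Passing to the limit gives an inequality between measures:
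$$Q(A)\ge P_{n+1}(A\cap\{\theta_{n+1}\ge t\}),\qquad A\in\mathcal F_t^*.$$

Let $F\subset I$ be finite with $1\in F$. Let $\rho_F$ be the first point of $F$ strictly after $\theta_n$, with $\rho_F=1$ if $\theta_n=1$. For $A\in\mathcal H_{\theta_n}$ we have $A\cap\{\rho_F=t\}\in\mathcal F_t^*$. Summing over $t\in F$ gives
$$Q(A)\ge P_{n+1}(A\cap\{\rho_F\le\theta_{n+1}\}).$$
As the mesh of $F$ tends to zero, the right side tends to $P_{n+1}(A)=P_n(A)$. Applying this also to $A^c$ gives $Q(A)=P_n(A)$.

For $\mathcal P_\Theta$, apply the first part to $\mathcal P_{\Theta'}$, where $\Theta'$ is the closed convex hull of $\Theta$. Under the resulting measure $Q$, the density of $\langle B\rangle$ lies in $\Theta$ before $\bar\theta=\sup_n\theta_n$. After $\bar\theta$, continue $B$ by an independent Brownian motion with a fixed covariance in $\Theta$. The new process $B'$ has its law in $\mathcal P_\Theta$.

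The paths $B'$ and $B$ agree up to a time strictly after $\theta_n$, or agree everywhere. Hence $1_A(B')=1_A(B)$ for $A\in\mathcal H_{\theta_n}$. So the law of $B'$ is the required measure. ∎

The weakly compact families of [9] therefore satisfy (C). They also satisfy (S): approximate a kernel pointwise by countably valued kernels, paste these, and use closedness.

## 7. Proof of Theorem 3

Take $\mathcal P=\mathcal P_\Theta$ with $\Theta$ compact and convex, and take a Borel progressive version of $X$. In discrete time put $X=-\infty$ between the integers. The paths are q.s. upper semicontinuous on $[0,\infty]$, so Corollary 2(I) applies. For $N\in\mathbb N$, let $W^N$ be the envelope of $X^N=X_{\cdot\wedge N}$.

We need a stability estimate. Suppose two payoffs $X,X'$ are finite at the same dates. Let $\Delta=\hat{\mathbb E}[\sup|X-X'|]$, where the supremum is over those dates. For $(Q,\tau)$ as in Proposition 7(iii),
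$$W_\theta-W'_\theta\le\big(W_\theta-E^Q[X_\tau\mid\mathcal H_\theta]\big)+E^Q\big[|X_\tau-X'_\tau|\,\big|\,\mathcal H_\theta\big].$$
The first term is nonnegative and has arbitrarily small mean. By symmetry,
$$\hat{\mathbb E}|W_\theta-W'_\theta|\le2\Delta\qquad(\theta\in\mathcal T).\tag{13}$$

*Step 1: finite horizons.* We find a progressive process $Y^N$ on $\mathbb T$, with q.s. continuous paths, such that $W_\theta^N=Y_\theta^N$ q.s. for $\mathbb T$-valued $\theta$. Each $Y^N_t$ will be $\mathcal F_t$-measurable. For $t\le u\le N$ in $\mathbb T$ we will also have
$$m^N_{t,u}:=1\wedge\min_{s\in\mathbb T\cap[t,u]}(Y_s^N-X_s)\in L_G^1(\Omega_u).\tag{14}$$

*Continuous time.* First let $X_t^N=h(t\wedge N,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$, with $h$ bounded and Lipschitz and $t_i\le N$. Put
$$g(t,x)=\sup_{P,\tau}E^P\Big[h\big((t+\tau)\wedge N,\ (x_i+B_{(t_i-t)^+\wedge\tau})_{i\le k}\big)\Big].$$
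We have $E^P|B_{a\wedge\tau}-B_{b\wedge\tau}|\le K|a-b|^{1/2}$, with $K$ depending only on $\Theta$. So $g$ is bounded and uniformly continuous.

Using case (β) in Section 3.3, we get $j_q(P',a)=E^{P'}[X^N_{\tau_a\vee q}]$. By (5), $V_q=g(q,(B_{t_i\wedge q})_i)$. Hence $W_t^N=Y_t^N:=g(t,(B_{t_i\wedge t})_i)$. The variable in (14) is then a bounded continuous function of the path up to $u$, and such functions belong to $L_G^1(\Omega_u)$ [7].

For general $X$, approximate $X^N$ in $S_G^1(0,N)$ by cylinder processes. Let $Y,Y'$ be the envelopes of two approximations. Applying (13) at the first time when $|Y-Y'|\ge\lambda$ gives
$$\sup_PP\big(\sup_s|Y_s-Y'_s|>\lambda\big)\le2\Delta/\lambda.$$
So a subsequence of the envelopes converges uniformly in time, both q.s. and in capacity. Call the limit $Y^N$. By (13), $Y_\theta^N=W_\theta^N$ q.s. The variables in (14) lie in $[0,1]$ and converge in capacity, hence in $L_G^1(\Omega_u)$.

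*Discrete time.* For $\xi\in L_G^1(\Omega_{n+1})$ and $P\in\mathcal P$, we have
$$\hat{\mathbb E}_n[\xi]=\operatorname*{ess\,sup}_{Q\in\mathcal P(n,P)}E^Q[\xi\mid\mathcal H_n].\tag{15}$$
Indeed, the right side is the envelope at time $n$ of the payoff that equals $-\infty$ before $n+1$ and $\xi$ from then on. For cylinder $\xi$, $V_q=\hat{\mathbb E}_q[\xi]$ is continuous in $q$, which gives (15). The general case follows from (13).

Let $Y_n^N=X_N$ for $n\ge N$, and let $Y_n^N=X_n\vee\hat{\mathbb E}_n[Y_{n+1}^N]$ for $n<N$. This is Li's recursion. Each $Y^N_n$ lies in $L_G^1(\Omega_n)$, so (14) holds.

By (15), $Y^N$ is an $(\mathcal H_n)$-supermartingale under every $Q\in\mathcal P$. So $Y_n^N\ge W_n^N$ by (12). The reverse inequality follows by backward induction from (15) and the supermartingale property of $W^N$.

*Step 2: $W_\theta^N\uparrow W_\theta$ q.s. for bounded $\theta$.* For $N\ge\theta$, formula (12) shows that $W_\theta^N$ is nondecreasing in $N$ and at most $W_\theta$.

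Conversely, fix $Q\in\mathcal P$, a time $\tau\in\mathcal T_\theta$ with $X_\tau\in L^1(Q)$, and $\delta>0$. Choose an integer $n\ge\theta$ and an $\mathcal H_n$-measurable $\xi$ with
$$Q(n<\tau<\infty)<\delta,\qquad Q(|\xi-X_\infty|>\delta)<\delta.$$
Let $\tau'=\tau$ on $\{\tau\le n\}$. Elsewhere let $\tau'$ be the first $s\in\mathbb T$ with $s\ge n$ and $X_s\ge\xi-2\delta$.

Since $X_\infty$ is the upper limit of $X$, for large $N$ we have $X_{\tau'\wedge N}\ge X_\tau-3\delta$ with probability at least $1-3\delta$. As $\sup_{\mathbb T}|X|$ is integrable, $E^Q[(X_\tau-X^N_{\tau'})^+]$ can be made arbitrarily small. Thus $E^Q[X_\tau\mid\mathcal H_\theta]\le\lim_NW_\theta^N$, and (1) gives the claim.

*Step 3: the contact time.* The sets $K_N=\{s\in\mathbb T:s\ge t,\ Y_s^N=X_s^N\}$ are q.s. closed and decreasing in $N$. Let $\zeta$ be the début of $\bigcap_NK_N$. By compactness, q.s.
$$\{\zeta\le u\}=\bigcap_{N\ge u}\{m^N_{t,u}=0\}\qquad(u\in\mathbb T,\ u\ge t).$$
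The indicator of this event is the decreasing limit of $(1-Nm_{t,u}^N)^+\in L_G^1(\Omega_u)$. So $\zeta$ is a $G$-stopping time, up to q.s. equality.

By Step 2, $\{W_\theta=X_\theta\}=\{\theta\in\bigcap_NK_N\}$ q.s. for every bounded $\mathbb T$-valued $\theta\ge t$. Apply this to $\zeta\wedge n$ and $\tau_t^*\wedge n$ for integers $n\ge t$, and use Lemma 8. It follows that $\zeta=\tau_t^*$ q.s.

*Step 4: optimality.* By Steps 1 and 2, $W_t$ is q.s. equal to an $\mathcal F_t$-measurable variable. So the supermartingale property gives $E^Q[X_\tau\mid\mathcal F_t]\le W_t$ for every $Q\in\mathcal P$. Hence $\hat{\mathbb E}_t[X_\tau]\le W_t$. For $\tau=\tau_t^*$, inequality (3) gives equality. ∎

## 8. The hypotheses cannot simply be dropped

In Examples 1 and 3 we take $d=1$, $\mathcal P=\mathcal P_{[1,2]}$, and a Borel pathwise version of $\langle B\rangle$.

**Example 1: without right lower semicontinuity there may be no value.** On $[0,1]$, let $\zeta=\inf\{t\in\mathbb Q_+:\langle B\rangle_t>t\}\wedge1$. Put $X_t=1$ if $t=0$ or $0<\zeta\le t$, and $X_t=0$ otherwise. The paths are right-continuous except at $0$.

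For every $P$, we have $E^P[X_\delta]=P(0<\zeta\le\delta)\to0$ as $\delta\downarrow0$. So $\sup_P\inf_\sigma E^P[X_\sigma]=0$.

Now fix $\sigma$, and let $P_1$ be Wiener measure. By Blumenthal's law, either $\sigma=0$ or $\sigma>0$, $P_1$-a.s. In the first case $\hat{\mathbb E}[X_\sigma]=1$. In the second, use variance $1$ until time $\delta$ and variance $2$ afterwards. This gives $\hat{\mathbb E}[X_\sigma]\ge P_1(\sigma\ge\delta)\to1$. Hence $\inf_\sigma\hat{\mathbb E}[X_\sigma]=1$.

**Example 2: without (C), problem (I) may have no optimal time.** For $n\ge2$ let $s_n=1-1/n$ and $\omega_t^n=(t-s_n)^+$. The set $\mathcal P=\{\delta_{\omega^n}:n\ge2\}$ satisfies (S), with $\mathcal P_q(x)=\{\delta_{\omega^n}:\pi_q\omega^n=x\}$.

Let $f(t)=t\sin^2(\pi/(1-t))$ for $t<1$, and $f(1)=0$. Put $X_t=f(t\wedge\zeta)$, where $\zeta=\inf\{t:\omega_t\ne0\}$. Then $X$ is bounded and continuous along each $\omega^n$, and the value is $1$.

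Since $f(s_n)=0$, a positive payoff along $\omega^n$ requires $\tau(\omega^n)=t<s_n$. This forces $\tau(\omega^m)=t$ for all $m\ge n$. So each $\tau$ yields at most one positive payoff value, and $\hat{\mathbb E}[X_\tau]<1$.

**Example 3: $G$-stopping times do not suffice for Borel payoffs.** Consider (II) with dates $\{1,2\}$. Let $A=\{\langle B\rangle_1\in\mathbb Q\}$, $X_1=1_{A^c}$ and $X_2=1_A$. The value is $0$.

Let $P_a$ be the law of Brownian motion with variance $a\in[1,2]$. For a $G$-stopping time $\sigma$, the function $p(a)=P_a(\sigma=1)$ is a decreasing limit of continuous functions. It is therefore upper semicontinuous.

Put $c=\hat{\mathbb E}[X_\sigma]$. Then $p\ge1-c$ at rational $a$, and hence at every $a$. Also $p\le c$ at irrational $a$. So $c\ge1/2$.

**Example 4: the raw filtration does not suffice.** Let $\mathcal P$ consist of the single law that gives mass $1/2$ to each of the paths $t$ and $-t$ on $[0,1]$. Take $X=B$ in (I). The value $1/2$ is attained only by stopping at $0$ on the decreasing path and at $1$ on the increasing path. This rule is given by a time in $\mathcal T$, but by no $(\mathcal F_t)$-stopping time.

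## References

1. J. Baxter, R. Chacon, Compactness of stopping times, *Z. Wahrsch. Verw. Gebiete* 40 (1977).
2. E. Bayraktar, S. Yao, On the robust optimal stopping problem, *SIAM J. Control Optim.* 52 (2014); arXiv:1301.0091.
3. E. Bayraktar, S. Yao, Optimal stopping with random maturity under nonlinear expectations, *Stochastic Process. Appl.* 127 (2017); arXiv:1505.07533.
4. E. Bayraktar, S. Yao, On the robust Dynkin game, *Ann. Appl. Probab.* 27 (2017); arXiv:1506.09184.
5. D. Bertsekas, S. Shreve, *Stochastic Optimal Control: The Discrete-Time Case*, Academic Press, 1978.
6. C. Dellacherie, P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978, Chapters III–IV.
7. L. Denis, M. Hu, S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, *Potential Anal.* 34 (2011).
8. L. Dubins, L. Savage, *How to Gamble If You Must*, McGraw-Hill, 1965.
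9. I. Ekren, N. Touzi, J. Zhang, Optimal stopping under nonlinear expectation, *Stochastic Process. Appl.* 124 (2014); arXiv:1209.6601.
10. N. El Karoui, Les aspects probabilistes du contrôle stochastique, *Lecture Notes in Math.* 876, Springer, 1981.
11. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
12. J.-P. Lepeltier, M. Maingueneau, Le jeu de Dynkin en théorie générale sans l'hypothèse de Mokobodski, *Stochastics* 13 (1984).
13. H. Li, Optimal stopping under $G$-expectation, arXiv:1812.08626.
14. A. Maitra, W. Sudderth, The gambler and the stopper, in *Statistics, Probability and Game Theory*, IMS, 1996.
15. M. Nutz, R. van Handel, Constructing sublinear expectations on path space, *Stochastic Process. Appl.* 123 (2013).
16. M. Nutz, J. Zhang, Optimal stopping under adverse nonlinear expectation and related games, *Ann. Appl. Probab.* 25 (2015); arXiv:1212.2140.
17. M. Perninge, A nonlinear Snell envelope representation for path-dependent controller-stopper games, arXiv:2606.10494; Feedback stopping rules in path-dependent controller-stopper games, arXiv:2607.22882.
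18. M. Rodrigues, Robust hedging of American options via aggregated Snell envelopes, arXiv:2506.14553.
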